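\documentclass[12pt,leqno]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\para}{\par\medskip\noindent\refstepcounter{theorem}{\bf(\thetheorem)}\ }

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\FL}{FL}
\DeclareMathOperator{\FS}{FS}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\NF}{NF}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sm}{sum}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
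\newcommand{\fr}{\mathfrak r}
\newcommand{\C}{\mathcal C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eHK}{e_{\mathrm{HK}}}
\newcommand{\cT}{\overline\Theta}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{The Existence of Frobenius Limits\\ for Domains and Their Rings of Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine when the normalized Frobenius direct images of a module over an
$F$-finite graded or Henselian local ring converge in the completed split
Grothendieck group. The coefficients, which are the generalized $F$-signatures,
always converge. Over a domain, either they all tend to zero or the direct
images converge exponentially fast. The second case occurs exactly when the ring
of differential operators at the maximal ideal has zero Jacobson radical; in
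particular it occurs for every strongly $F$-regular ring. We extend the formulas
of Hashimoto and Symonds for a finite group acting on a polynomial ring to all
modules over all domains for which the limit exists, and to all finite
extensions. Examples show that the exponential rate can be arbitrarily slow.
\end{abstract}

\section{Introduction}

\para
Let $R$ be an $F$-finite ring of prime characteristic $p$, and let ${}^eM$ be
the $e$th Frobenius direct image of a finitely generated module $M$. The number
of generators of ${}^eM$ and the number of its free summands lead to the
Hilbert--Kunz multiplicity \cite{Monsky} and to the $F$-signature
\cite{HL,Tucker}. Hashimoto and Symonds \cite{HS} introduced a finer invariant,
the Frobenius limit, which records the whole decomposition of ${}^eM$ for large
$e$. Our purpose is to decide when this limit exists.

\para
We call a commutative ring $R=\bigoplus_{n\geq0}R_n$ of characteristic $p$
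{\em admissible} if it is Noetherian and $F$-finite and $R_0$ is Henselian local.
The case $R=R_0$ is allowed. Let $\Theta(R)$ be the real vector space with basis
the finitely generated indecomposable $\QQ$-graded modules up to shift. It
carries the $\ell^1$-norm in which each module is weighted by its number of
generators, and we write $\cT(R)$ for its completion. Put
$p^\delta=p^{\dim R}[k:k^p]$, where $k$ is the residue field, and
\[
\NF_e(M)=p^{-\delta e}[{}^eM],\qquad \FL(M)=\lim_{e\to\infty}\NF_e(M)\in\cT(R).
\]
In \cite{HS} the limit is required to lie in $\Theta(R)$ itself; this is the case
in which only finitely many of its coefficients are nonzero. The limit of the
coefficient of $[N]$ in $\NF_e(M)$ is the {\em generalized $F$-signature}
$\FS_N(M)$ of \cite{HN}. The same definitions apply to a twisted group algebra
$R*G$.

\para
Suppose that a finite group $G$ acts faithfully on a graded polynomial ring $B$,
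and that $F$ is a graded $B*G$-module which is $B$-free of rank $f$. The main
theorems of \cite[(4.13), (4.16)]{HS} are the formulas
\[
\FL(F)=\frac f{\abs G}[B*G],\qquad \FL(F^G)=\frac f{\abs G}[B].
\]
Hashimoto and Kobayashi \cite{HK} extended the second one to reflexive submodules
of such modules, for small linear actions of finite group schemes over a perfect
field. In another direction, generalized $F$-signatures exist for modules of
finite $F$-representation type (FFRT), by Smith--Van den Bergh \cite{SVdB} and
Yao \cite{Yao}, and $\FS_R(M)$ exists by Tucker \cite{Tucker}. Recently Smirnov
and Tucker \cite{ST} proved the existence of the analogous limit that counts
surjections rather than direct summands. They record in their introduction that
the existence of the limit for direct summands is not known in general. We begin
by settling this.

\begin{theorem*}[(\ref{FS.thm}), (\ref{local.cor})]
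Let $R$ be any $F$-finite Noetherian local ring, and let $M$ and $N\neq0$ be
finitely generated $R$-modules. Then
\[
p^{-\delta e}\max\{n\mid N^n\text{ is a direct summand of }{}^eM\}
\]
converges as $e\to\infty$, with error $O(p^{-e})$.
\end{theorem*}

\para
Convergence of each coefficient does not give convergence in norm, because
infinitely many indecomposable modules may be involved. Our main result is that
there are only two possibilities, and that they are distinguished by the ring of
differential operators $D(R)=\bigcup_e\End_R({}^eR)$.

\begin{theorem*}[(\ref{dichotomy.thm}), (\ref{D.thm})]
For an admissible domain $R$ with graded maximal ideal $\fm$, the following are
equivalent.
\begin{enumerate}
\item[\bf a] $\FL(M)$ exists for some module $M$ of positive rank.
\item[\bf b] $\FS_N(R)>0$ for some indecomposable module $N$.
\item[\bf c] $\FL(R)$ exists, and there is $\rho<1$ such that for every $M$
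\[
\norm{\NF_e(M)-(\rank M)\FL(R)}=O(\rho^e).
\]
\item[\bf d] For every homogeneous $c\neq0$ in $R$ there are $\theta\in D(R)$ and
$x\neq0$ in $R$ with $\theta(cx)=x$.
\item[\bf e] The Jacobson radical of $D(R_\fm)$ is zero.
\end{enumerate}
\end{theorem*}

We then say that $R$ {\em has Frobenius limits}. A strongly $F$-regular ring
satisfies {\bf d} with $x=1$, whether or not it has FFRT. The formulas of
\cite{HS} and \cite{HK} now take the following form.

\begin{theorem*}[(\ref{finite.thm}), (\ref{group.thm})]
Let $B$ be an admissible domain.
\begin{enumerate}
\item[\bf 1] Let a finite group $G$ act faithfully on $B$, and let $F$ be any
finitely generated graded $B*G$-module of rank $f>0$. Then $\FL(F)$ exists if and
only if $B$ has Frobenius limits, and in that case
\[
\FL(F)=\frac f{\abs G}\,(B*G)\otimes_B\FL(B),\qquad
\FL(F^G)=\frac f{\abs G}\,\FL(B)|_{B^G}.
\]
\item[\bf 2] If $B$ has Frobenius limits and is finite over an admissible graded
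subring $A$, then for every finitely generated graded $A$-module $M$,
\[
\FL(M)=\frac{\rank_AM}{\rank_AB}\,\FL(B)|_A.
\]
\end{enumerate}
If $B$ is regular, then $\FL(B)=[B]$ and all the errors are $O(p^{-e})$.
\end{theorem*}

\para
These statements are sharp. There are normal domains without Frobenius limits,
and the error $O(p^{-e})$ cannot be lowered. Moreover, for each $\rho<1$ we
construct a strongly $F$-regular hypersurface of dimension three for which the
convergence is slower than $\rho^e$ (Theorem~\ref{slow.thm}). Its ring of
differential operators is not simple. So the FFRT hypothesis cannot be removed
from the theorem of \cite{SVdB} that $D(R)$ is simple for strongly $F$-regular
$R$ with FFRT.

\para
Comparing ${}^eM$ with ${}^eM'$ for generically isomorphic $M$ and $M'$ is the
method of \cite{Monsky,Tucker,PT}. What allows us to apply it to an arbitrary
summand is that multiplicities are measured by subquotients of the functor
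$M\mapsto M/\fm M$. Smith and Van den Bergh treat the FFRT case by means of a
finite stochastic matrix. We have an infinite one, and we use in place of the
Perron--Frobenius theorem the renewal argument of Kendall \cite{Kendall}.

Section~\ref{notation.sec} contains the notation and the functors that count
summands. Section~\ref{FS.sec} deals with generalized $F$-signatures, and
section~\ref{main.sec} with Frobenius limits. Applications are in
section~\ref{applications.sec} and the examples in section~\ref{examples.sec}.

\section{Rings, modules and the space $\cT(S)$}\label{notation.sec}

\para\label{setup.par}
Let $R$ be admissible, and let $G$ be a finite group acting faithfully on $R$ by
degree-preserving automorphisms. The trivial group is an important case. Put
$S=R*G$ and $T=R^G$. Then $R$ is finite over $T$ (see \cite[(2.2)]{HS}), so $T$
is Noetherian and $F$-finite. The local ring $T_0$ is Henselian, because the
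unique lift to $R_0$ of a simple root of a polynomial over $T_0$ is
$G$-invariant. Thus $T$ is admissible, and it is central in $S$.

Let $\fm$ be the graded maximal ideal of $T$, and put $k=T/\fm$,
$d=\dim T=\dim T_\fm$ and $p^\delta=p^d[k:k^p]$.

\para
A {\em module} is a finitely generated $\QQ$-graded left $S$-module, unless we say
otherwise. Indecomposability refers to graded decompositions, and the
Krull--Schmidt theorem holds \cite[(3.5)]{HS}. Let $\C$ be the category whose
objects are the modules and whose morphisms are {\em all} the $S$-linear maps,
homogeneous or not. Each $\Hom_S(M,M')$ is a finitely generated $\QQ$-graded
$T$-module.

The module ${}^eM$ is obtained from $M$ by restriction along
$\sum r_gg\mapsto\sum r_g^{p^e}g$, with degrees divided by $p^e$. This is an
additive functor $\C\to\C$. For $c\in T$ we write ${}^ec$ for the result of
applying it to multiplication by $c$ on $M$; thus ${}^ec({}^em)={}^e(cm)$.
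Multiplication by $c$ on the module ${}^eM$ is ${}^e(c^{p^e})$.

\para\label{rank.par}
Suppose that $R$ is a domain, with field of fractions $Q(R)$. We write $\rank$ for
$\rank_R$. By Galois theory, $Q(T)\otimes_TS=Q(R)*G$ is the matrix algebra
$\End_{Q(T)}Q(R)$. Hence two modules of the same rank become isomorphic after
applying $Q(T)\otimes_T-$, and $\rank_TM^G=\rank M$. By \cite[(2.3)]{Kunz} we have
$[Q(R):Q(R)^p]=p^\delta$, so $\rank{}^eM=p^{\delta e}\rank M$.

\para
Let $\Ind S$ be the set of indecomposable modules up to isomorphism and shift,
and let $\Theta(S)$ be the real vector space with this basis. A module $M$ has a
class $[M]=\sum_N\sm_N(M)[N]$, where $\sm_N(M)$ is the number of shifts of $N$ in
a decomposition of $M$. Put
\[
\mu(M)=\dim_kM/\fm M,\qquad
\Bigl\lVert\sum c_N[N]\Bigr\rVert=\sum\abs{c_N}\,\mu(N).
\]
This norm is equivalent to that of \cite{HS}, by \cite[(3.11)]{HS}. The
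completion $\cT(S)$ consists of the formal sums $\sum c_N[N]$ of finite norm. The
functions $\sm_N$, $\mu$ and (for a domain) $\rank$ extend to continuous linear
forms on $\cT(S)$. We write $\alpha\geq0$ if all the coefficients of $\alpha$ are
non-negative; then $\norm\alpha=\mu(\alpha)$.

We define $\NF_e(M)=p^{-\delta e}[{}^eM]$, and
\[
\FS_N(M)=\lim_{e\to\infty}\sm_N\NF_e(M),\qquad
\FL(M)=\lim_{e\to\infty}\NF_e(M)\in\cT(S)
\]
when these limits exist.

The next lemma is well known; compare \cite{GG}.

\begin{lemma}\label{local.lem}
Let $\Lambda$ be a finite-dimensional $\QQ$-graded algebra over a field, with
$\Lambda_0$ local. Then $\Lambda$ is local, and its Jacobson radical is
$I=J(\Lambda_0)\oplus\bigoplus_{\lambda\neq0}\Lambda_\lambda$.
\end{lemma}

\begin{proof}
A homogeneous element of nonzero degree is nilpotent, so it has no one-sided
inverse. Thus $\Lambda_\lambda\Lambda_{-\lambda}\subset J(\Lambda_0)$ for
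$\lambda\neq0$, and $I$ is an ideal. It is spanned by nilpotent elements, and so
it is nilpotent by Wedderburn's theorem. The quotient $\Lambda/I$ is a division
ring.
\end{proof}

\para\label{sigma.par}
Let $N\in\Ind S$ and $E=\End_SN$. The ring $E_0$ is local, so $E/\fm E$ is local
by Lemma~\ref{local.lem}. Let $\fr\subset E$ be the inverse image of its radical.
This is a graded ideal, and a homogeneous element outside $\fr$ is a unit of
$E_0$. As in Auslander's theory of simple functors, we set
\begin{align*}
\rad(N,M)&=\{\varphi\in\Hom_S(N,M)\mid
\psi\varphi\in\fr\text{ for all }\psi\in\Hom_S(M,N)\},\\
\sigma_N(M)&=\Hom_S(N,M)/\rad(N,M).
\end{align*}
Then $\sigma_N$ is an additive functor from $\C$ to $k$-vector spaces, and each
$\sigma_N(M)$ is graded.

\begin{definition}
A {\em subquotient of the top} is a functor on $\C$ isomorphic to
$\Phi'/\Phi''$, where $\Phi''(M)\subset\Phi'(M)\subset M/\fm M$ are $k$-subspaces
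that are respected by all the morphisms of $\C$. Such a functor is additive.
\end{definition}

\begin{lemma}\label{sigma.lem}
Let $N\in\Ind S$.
\begin{enumerate}
\item[\bf 1] $\dim_k\sigma_N(M)=\sm_N(M)\cdot\dim_kE/\fr$.
\item[\bf 2] $\sigma_N$ is a subquotient of the top.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf 1}. We may assume that $M$ is indecomposable. If $M$ is a shift of $N$, then
$\sigma_N(M)\cong E/\fr$. Conversely, if $\sigma_N(M)\neq0$, then
$\psi\varphi\notin\fr$ for some $\varphi$ and $\psi$, which we can take to be
homogeneous. Then $\psi\varphi$ is an automorphism, and $M$ is a shift of $N$.

{\bf 2}. Fix $x\in N\setminus\fm N$, and consider the natural map
$\Hom_S(N,M)\to M/\fm M$ given by evaluation at $x$. If
$\varphi\notin\rad(N,M)$, then there is $\psi$ with $\psi\varphi\in1+\fm E$, since
$E/\fm E$ is local. Hence $\psi\varphi(x)\notin\fm N$, and
$\varphi(x)\notin\fm M$. So the kernel of the evaluation map lies in $\rad(N,M)$.
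Take for $\Phi'(M)$ and $\Phi''(M)$ the images of $\Hom_S(N,M)$ and $\rad(N,M)$.
\end{proof}

\section{The generalized $F$-signatures}\label{FS.sec}

\para
In this section $\Phi$ is a subquotient of the top, and $\phi(M)=\dim_k\Phi(M)$.
The constants implied by the symbol $O$ are independent of $e$ and of $\Phi$.

\begin{lemma}\label{corank.lem}
Let $c$ be a nonzerodivisor of $T$ and $M$ a module. Then the kernel of
$\Phi({}^ec):\Phi({}^eM)\to\Phi({}^eM)$ has dimension $O(p^{(\delta-1)e})$.
\end{lemma}

\begin{proof}
The kernel and the cokernel of an endomorphism of a finite-dimensional vector
space have the same dimension. The dimension of the kernel does not increase on
passing to a stable subspace, and that of the cokernel does not increase on
passing to a quotient. So it suffices to bound the cokernel of ${}^ec$ on
${}^eM/\fm\,{}^eM$. Its dimension is
\[
[k:k^p]^e\cdot\ell_T\bigl(M/(cM+\fm^{[p^e]}M)\bigr).
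\]
If $\fm$ has $\nu\geq1$ generators, then $\fm^{[p^e]}\supset\fm^{\nu p^e}$. The
module $(M/cM)_\fm$ is zero or has dimension at most $d-1$, so the length is
$O(p^{(d-1)e})$.
\end{proof}

\begin{lemma}\label{compare.lem}
Suppose that $M$ and $M'$ become isomorphic as $S$-modules when the
nonzerodivisors of $T$ are inverted. Then
$\phi({}^eM)-\phi({}^eM')=O(p^{(\delta-1)e})$.
\end{lemma}

\begin{proof}
Clearing denominators, we find a nonzerodivisor $c$ of $T$ such that
multiplication by $c$ on $M$ factors through $M'$ in $\C$. Then the endomorphism
$\Phi({}^ec)$ of $\Phi({}^eM)$ factors through $\Phi({}^eM')$. Therefore
\[
\phi({}^eM')\geq\phi({}^eM)-\dim_k\Ker\Phi({}^ec).
\]
Apply Lemma~\ref{corank.lem}, and then exchange $M$ and $M'$.
\end{proof}

\begin{proposition}\label{estimate.prop}
\begin{enumerate}
\item[\bf 1] If $R$ is a domain, there is a number $s_\Phi(R)\geq0$ such that for
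every module $M$,
\[
p^{-\delta e}\phi({}^eM)=(\rank M)\,s_\Phi(R)+O(p^{-e}).
\]
\item[\bf 2] If $G$ is trivial and $R$ is arbitrary, then
\[
p^{-\delta e}\phi({}^eM)=\sum_\fp\ell(M_\fp)\,s_\Phi(R/\fp)+O(p^{-e}),
\]
where $\fp$ runs through the primes with $\dim R/\fp=d$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\bf 1}. Put $x_e=p^{-\delta e}\phi({}^eR)$. The modules ${}^1R$ and
$R^{\oplus p^\delta}$ have the same rank, so (\ref{rank.par}) and
Lemma~\ref{compare.lem} give $x_{e+1}-x_e=O(p^{-e})$. Hence $x_e$ has a limit
$s_\Phi(R)$, and $x_e-s_\Phi(R)=O(p^{-e})$. Now compare $M$ with
$R^{\oplus\rank M}$ in the same way.

{\bf 2}. The nilradical and the minimal primes are graded, and $\Phi$ restricts
to a subquotient of the top over the corresponding quotient rings. Choose $e_0$
such that ${}^{e_0}M$ is killed by the nilradical. Over $R_{\rm red}$,
Lemma~\ref{compare.lem} applies to ${}^{e_0}M$ and
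$\bigoplus_\fp(R/\fp)^{\oplus n_\fp}$, where $\fp$ runs through the minimal primes
and $n_\fp=\ell(({}^{e_0}M)_\fp)$. If $\dim R/\fp=d$, then
$n_\fp=p^{\delta e_0}\ell(M_\fp)$. Otherwise
$\phi({}^e(R/\fp))=O(p^{(\delta-1)e})$. The assertion follows from {\bf 1} for the
rings $R/\fp$.
\end{proof}

\begin{theorem}\label{FS.thm}
Assume that $R$ is a domain or that $G$ is trivial. Then $\FS_N(M)$ exists for
every module $M$ and every $N\in\Ind S$. There is a constant $C_M$, independent
of $N$ and $e$, such that
\[
\abs{\sm_N\NF_e(M)-\FS_N(M)}\leq C_M\,p^{-e}.
\]
If $R$ is a domain, then $\FS_N(M)=(\rank M)\FS_N(R)$.
\end{theorem}

\begin{proof}
Take $\Phi=\sigma_N$ in Proposition~\ref{estimate.prop}, and use
Lemma~\ref{sigma.lem}.
\end{proof}

\begin{corollary}\label{local.cor}
Let $R$ be an $F$-finite Noetherian local ring, not necessarily Henselian, and
let $M$ and $N\neq0$ be finitely generated $R$-modules. Let $n_e$ be the largest
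$n$ such that $N^n$ is a direct summand of ${}^eM$. Then $p^{-\delta e}n_e$
converges, with error $O(p^{-e})$.
\end{corollary}

\begin{proof}
The functor ${}^e(-)$ commutes with completion. A finitely generated module $X$ is
a direct summand of another, $Y$, if and only if $\hat X$ is a direct summand of
$\hat Y$ \cite[Corollary~1.15]{LW}. So we may assume that $R$ is complete. Write
$N=\bigoplus_iN_i^{m_i}$, where $m_i\geq1$ and the $N_i$ are distinct
indecomposable modules. Then $n_e=\min_i\lfloor\sm_{N_i}({}^eM)/m_i\rfloor$, and
Theorem~\ref{FS.thm} applies.
\end{proof}

\section{The Frobenius limit for a group acting on a domain}\label{main.sec}

\para\label{domain.par}
We keep the notation of (\ref{setup.par}), and assume that $R$ is a domain. Put
$s_N=\FS_N(R)$ for $N\in\Ind S$. Proposition~\ref{estimate.prop} for the functor
$M\mapsto M/\fm M$ is Monsky's estimate
\begin{equation}\label{HK.eq}
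\mu(\NF_e(M))=(\rank M)\,\eHK+O(p^{-e}),
\end{equation}
where $\eHK\geq1$ is the Hilbert--Kunz multiplicity of the $T$-module $R$.

\begin{theorem}\label{dichotomy.thm}
The following are equivalent.
\begin{enumerate}
\item[\bf a] $\FL(M)$ exists in $\cT(S)$ for some module $M$ of positive rank.
\item[\bf b] $s_N>0$ for some $N\in\Ind S$.
\item[\bf c] $\FL(R)$ exists, and there is $\rho<1$ such that for every module $M$,
\[
\norm{\NF_e(M)-(\rank M)\FL(R)}=O(\rho^e).
\]
\end{enumerate}
If they hold, then $\FL(R)=\sum_Ns_N[N]$. If in addition only finitely many $s_N$
are nonzero, then one can take $\rho=1/p$.
\end{theorem}

\begin{proof}
{\bf c$\Rightarrow$a} is clear.

{\bf a$\Rightarrow$b}. The rank is continuous, so $\rank\FL(M)=\rank M>0$. Hence
some coefficient $\sm_N\FL(M)=(\rank M)s_N$ is nonzero.

{\bf b$\Rightarrow$c}. Fix $N$ with $s_N>0$. A shift of $N$ is a summand of some
${}^eR$, so $\rank N>0$. Define linear operators on $\Theta(S)$ by
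\[
P[M]=\NF_1(M),\qquad U\alpha=P\alpha-\sm_N(P\alpha)[N].
\]
Both preserve the condition $\alpha\geq0$, and $P^e[M]=\NF_e(M)$. Put
$a_j(M)=\sm_N(P^j[M])$. As $P^e[M]=UP^{e-1}[M]+a_e(M)[N]$, induction gives
\begin{equation}\label{renewal.eq}
P^e[M]=U^e[M]+\sum_{j=1}^ea_j(M)\,U^{e-j}[N].
\end{equation}
Consider the power series
\begin{gather*}
h_M(z)=\sum_{e\geq0}\mu(P^e[M])z^e,\qquad
u_M(z)=\sum_{e\geq0}\mu(U^e[M])z^e,\\
a_M(z)=\sum_{j\geq1}a_j(M)z^j.
\end{gather*}
Their coefficients are non-negative, and bounded by (\ref{HK.eq}) and
(\ref{renewal.eq}). Applying $\mu$ to (\ref{renewal.eq}), we obtain
\begin{equation}\label{series.eq}
h_M=u_M+a_Mu_N\qquad(\abs z<1).
\end{equation}
By (\ref{HK.eq}) and Theorem~\ref{FS.thm}, the functions $(1-z)h_M$ and
$(1-z)a_M$ extend holomorphically to the disc $\abs z<p$. Their values at $z=1$
are $(\rank M)\eHK$ and $(\rank M)s_N$.

For $M=N$, equation (\ref{series.eq}) says that
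\[
u_N=\frac{(1-z)h_N}{(1-z)(1+a_N)}.
\]
The denominator does not vanish at $z=1$. So $u_N$ extends holomorphically across
$z=1$, with value $\eHK/s_N$ there. Pringsheim's theorem
\cite[Theorem~IV.6]{FlS} states that a power series with non-negative
coefficients and finite radius of convergence $r$ is singular at $z=r$. Hence the
radius of convergence of $u_N$ exceeds $1$. Choose $\tau>1$ smaller than this
radius and smaller than $p$.

Now let $M$ be arbitrary. The function $(1-z)h_M-(1-z)a_Mu_N$ is holomorphic in a
neighborhood of the disc $\abs z\leq\tau$, and it vanishes at $z=1$. By
(\ref{series.eq}), $u_M$ is therefore holomorphic in a neighborhood of this disc.
Thus
\[
\norm{U^e[M]}=\mu(U^e[M])=O(\tau^{-e}).
\]
In particular the series
\begin{equation}\label{limit.eq}
\alpha=s_N\sum_{i\geq0}U^i[N]
\end{equation}
converges in $\cT(S)$. With $r=\rank M$, equation (\ref{renewal.eq}) gives
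\[
P^e[M]-r\alpha=U^e[M]+\sum_{j=1}^e\bigl(a_j(M)-rs_N\bigr)U^{e-j}[N]
-rs_N\sum_{i\geq e}U^i[N].
\]
The first and last terms on the right have norm $O(\tau^{-e})$. By
Theorem~\ref{FS.thm}, the middle one has norm
$O(\sum_jp^{-j}\tau^{j-e})=O(\tau^{-e})$. This proves {\bf c}, with
$\FL(R)=\alpha$ and $\rho=1/\tau$. The coefficients of $\alpha$ are the
generalized $F$-signatures of $R$, by continuity.

Finally, suppose that $\Sigma=\{L\in\Ind S\mid s_L>0\}$ is finite and non-empty.
Write $\NF_e(M)=\beta_e+\gamma_e$, where $\beta_e$ is supported on $\Sigma$ and
$\gamma_e\geq0$ on its complement. Theorem~\ref{FS.thm} gives
$\norm{\beta_e-r\alpha}=O(p^{-e})$. Since $\mu(\alpha)=\eHK$, equation
(\ref{HK.eq}) then gives
$\norm{\gamma_e}=\mu(\NF_e(M))-\mu(\beta_e)=O(p^{-e})$.
\end{proof}

\begin{definition}
An admissible domain $R$ {\em has Frobenius limits} if the conditions of
Theorem~\ref{dichotomy.thm} hold for the trivial group.
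\end{definition}

\para
From here to Theorem~\ref{D.thm} the group is trivial, so $R=S=T$. For an
$F$-finite ring $R$, the union $D(R)=\bigcup_e\End_R({}^eR)$, taken inside
$\End_\ZZ R$, is the ring of differential operators of $R$; in particular each of
its elements has finite order (see \cite[\S2.5]{SVdB}). An element $c\in R$ acts
by multiplication, and corresponds to ${}^ec\in\End_R({}^eR)$. We have
$D(R)\subset D(R_\fm)$. Let $J$ be the Jacobson radical of $D(R_\fm)$.

\begin{lemma}\label{radical.lem}
An element $c\in R$ lies in $J$ if and only if the endomorphism $\sigma_N({}^ec)$
of $\sigma_N({}^eR)$ is zero for all $e$ and all $N\in\Ind R$. If $J\neq0$, then
$J$ contains a nonzero homogeneous element of $R$.
\end{lemma}

\begin{proof}
Put $D_e=\End_{R_\fm}({}^eR_\fm)$. An element of $D_e$ is a unit in $D(R_\fm)$ if
and only if it is bijective, that is, if and only if it is a unit in $D_e$. Hence
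$c\in J$ if and only if $c\in J(D_e)$ for all $e$.

Write ${}^eR=\bigoplus N_i$ with the $N_i$ indecomposable. By (\ref{sigma.par}),
each $(N_i)_\fm$ has a local endomorphism ring, whose maximal ideal is the
localization of the ideal $\fr$ attached to $N_i$. By the usual description of the
radical of the endomorphism ring of a direct sum, $c\in J(D_e)$ if and only if
all the composites
\[
N_i\longrightarrow{}^eR\xrightarrow{\ {}^ec\ }{}^eR\longrightarrow N_i
\]
lie in $\fr$. This proves the first assertion. It follows that $J\cap R$ is
graded, because the homogeneous components of $c$ act on the graded space
$\sigma_N({}^eR)$ with distinct degrees.

If $J\neq0$, take a nonzero element of $J$ of least order. Its commutators with
elements of $R_\fm$ lie in $J$ and so vanish. Hence it belongs to $R_\fm$, and
$J\cap R\neq0$.
\end{proof}

The next lemma, and the use made of it, are modeled on the treatment in \cite{PT}
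of the theorem of Aberbach and Leuschke \cite{AL} that a strongly $F$-regular
ring has positive $F$-signature.

\begin{lemma}\label{test.lem}
There is $c\neq0$ in $R$ such that, for every $e\geq0$, multiplication by $c$ on
$R^{\oplus p^{\delta e}}$ factors through ${}^eR$.
\end{lemma}

\begin{proof}
Put $L_e=R^{\oplus p^{\delta e}}$. Choose $b\neq0$ such that multiplication by $b$
on $L_1$ factors through ${}^1R$. We show by induction on $e$ that $c=b^2$ works,
the case $e=0$ being trivial. If $b^2$ on $L_e$ factors through ${}^eR$, then
${}^1(b^2)$ on ${}^1L_e$ factors through ${}^{e+1}R$. As $p\geq2$, so does
${}^1(b^p)$, which is multiplication by $b$ on ${}^1L_e$. Insert this map in the
middle of a factorization $L_{e+1}\to{}^1L_e\to L_{e+1}$ of $b$. The composite is
$b^2$.
\end{proof}

\begin{theorem}\label{D.thm}
An admissible domain $R$ has Frobenius limits if and only if it satisfies the
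following equivalent conditions.
\begin{enumerate}
\item[\bf d] For every homogeneous $c\neq0$ in $R$ there are $\theta\in D(R)$ and
$x\neq0$ in $R$ with $\theta(cx)=x$.
\item[\bf e] The Jacobson radical of $D(R_\fm)$ is zero.
\end{enumerate}
\end{theorem}

\begin{proof}
We compare these with condition {\bf b} of Theorem~\ref{dichotomy.thm}.

{\bf b$\Rightarrow$d}. Let $s_N>0$. The dimension of $\sigma_N({}^eR)$ grows like
$p^{\delta e}$, so $\sigma_N({}^ec)\neq0$ for large $e$, by
Lemma~\ref{corank.lem}. Hence there are homogeneous maps $\varphi:N\to{}^eR$ and
$\psi:{}^eR\to N$ such that $\psi\circ{}^ec\circ\varphi$ is an automorphism.
Changing $\psi$, we may assume that it is the identity. Take $\theta=\varphi\psi$
and any nonzero $x$ in the image of $\varphi$.

{\bf d$\Rightarrow$e}. If $\theta(cx)=x\neq0$, then $1-\theta c$ is not a unit of
$D(R_\fm)$, so $c\notin J$. Thus $J=0$ by Lemma~\ref{radical.lem}.

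{\bf e$\Rightarrow$b}. Take $c$ as in Lemma~\ref{test.lem}. By
Lemma~\ref{radical.lem}, there are $e_0$ and $N$ such that $\sigma_N({}^{e_0}c)$
is nonzero on $\sigma_N({}^{e_0}R)$. Apply the functor $\sigma_N({}^{e_0}(-))$ to
the factorization in Lemma~\ref{test.lem}. We obtain a linear map of rank at least
$p^{\delta e}$ that factors through $\sigma_N({}^{e+e_0}R)$. So this space has
dimension at least $p^{\delta e}$ for every $e$, and $s_N>0$.
\end{proof}

\para
Let $A\subset B$ be a finite degree-preserving extension of admissible domains.
The number $\delta$ is the same for both rings. For a $B$-module $X$, the numbers
of generators over the two rings satisfy
$\mu_B(X)\leq\mu_A(X)\leq\mu_A(B)\mu_B(X)$. So restriction of scalars gives a
continuous linear map $\cT(B)\to\cT(A)$, which we write as
$\alpha\mapsto\alpha|_A$. Below, $\FL(B)$ always denotes the limit in $\cT(B)$.

\begin{theorem}\label{finite.thm}
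If $B$ has Frobenius limits, then so does $A$, and for every $A$-module $M$
\[
\FL(M)=\frac{\rank_AM}{\rank_AB}\,\FL(B)|_A.
\]
If $B$ is regular, then
\[
\Bigl\lVert\NF_e(M)-\frac{\rank_AM}{\rank_AB}[B]\Bigr\rVert=O(p^{-e}).
\]
\end{theorem}

\begin{proof}
Restriction commutes with ${}^e(-)$. So the $A$-module $B$ has the Frobenius limit
$\FL(B)|_A$, and {\bf a$\Rightarrow$c} of Theorem~\ref{dichotomy.thm} gives the
formula. If $B$ is regular, then ${}^eB$ is flat by Kunz's theorem, hence graded
free. Thus $\FL(B)=[B]$, and the last assertion of Theorem~\ref{dichotomy.thm}
applies.
\end{proof}

\begin{theorem}\label{group.thm}
Let a finite group $G$ act faithfully on an admissible domain $B$, preserving
degrees, and put $A=B^G$. Let $F$ be a $B*G$-module of rank $f>0$. Then $\FL(F)$
exists in $\cT(B*G)$ if and only if $B$ has Frobenius limits. In that case
\[
\FL(F)=\frac f{\abs G}\,(B*G)\otimes_B\FL(B),\qquad
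\FL(F^G)=\frac f{\abs G}\,\FL(B)|_A
\]
in $\cT(B*G)$ and $\cT(A)$ respectively, and the convergence is exponential. If
$B$ is regular, these limits are $\frac f{\abs G}[B*G]$ and $\frac f{\abs G}[B]$,
and the errors are $O(p^{-e})$.
\end{theorem}

\begin{proof}
Put $S=B*G$. Restriction $\cT(S)\to\cT(B)$ is continuous and commutes with
${}^e(-)$. So if $\FL(F)$ exists, then $B$ satisfies condition {\bf a} of
Theorem~\ref{dichotomy.thm}.

Conversely, suppose that $B$ has Frobenius limits. For a $B$-module $X$ we have
$S\otimes_BX=\bigoplus_gg\otimes X$, so $\mu_A(S\otimes_BX)=\abs G\mu_A(X)$. Hence
$S\otimes_B-$ induces a continuous map $\cT(B)\to\cT(S)$. The rule
$g\otimes{}^ex\mapsto{}^e(g\otimes x)$ is an isomorphism of graded $S$-modules
$S\otimes_B{}^eX\cong{}^e(S\otimes_BX)$, because the action of $G$ commutes with
taking $p$th powers. For $X=B$ we find that $\FL(S)$ exists and equals
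$S\otimes_B\FL(B)$. As $S$ has rank $\abs G$, Theorem~\ref{dichotomy.thm} gives
the assertions about $F$. Those about $F^G$ follow from
Theorem~\ref{finite.thm}, since $\rank_AF^G=f$ and $\rank_AB=\abs G$.
\end{proof}

\begin{remark}
A graded polynomial ring over an $F$-finite field and its completion are both
admissible. So Theorem~\ref{group.thm} contains the graded and the complete
forms of \cite[(4.13), (4.16)]{HS}.

The error $O(p^{-e})$ is best possible. Let $k$ be perfect of odd characteristic,
and let $G=\{\pm1\}$ act on $B=k[x]$ by $x\mapsto\pm x$. The basis ${}^e(x^i)$,
$0\leq i<p^e$, shows that
\[
\NF_e(B)-\tfrac12[B*G]=\tfrac12p^{-e}\bigl([B]-[B\otimes_k{\rm sign}]\bigr).
\]
In Theorem~\ref{finite.thm}, let $M=A\oplus A/\fp$, with $\fp$ a graded prime and
$\dim A/\fp=d-1$. The torsion summands of ${}^eM$ contribute at least $p^{-e}$ to
the error.
\end{remark}

\section{Applications}\label{applications.sec}

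In this section $\Theta$ and $\FL$ refer to commutative rings.

\begin{corollary}\label{classes.cor}
An admissible domain $R$ has Frobenius limits in each of the following cases.
\begin{enumerate}
\item[\bf 1] $R$ is strongly $F$-regular.
\item[\bf 2] Some nonzero ideal of $R$ is a simple $D(R)$-submodule; for instance,
$R$ has finite length over $D(R)$.
\item[\bf 3] $R$ has FFRT.
\item[\bf 4] Some admissible domain that is a finite graded extension of $R$
satisfies {\bf 1}, {\bf 2} or {\bf 3}.
\end{enumerate}
\end{corollary}

\begin{proof}
{\bf 1}. For $c\neq0$ there is an $R$-linear map ${}^eR\to R$ sending ${}^ec$ to
$1$. Its composite with the Frobenius map $R\to{}^eR$ is an operator $\theta$ with
$\theta(c)=1$, so {\bf d} holds.

{\bf 2}. If $x$ is a nonzero element of the ideal, then $cx$ generates the ideal
over $D(R)$. Again {\bf d} holds.

{\bf 3}. By definition only finitely many indecomposable modules occur in the
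${}^eR$, so convergence of the coefficients is convergence in norm.

{\bf 4} follows from Theorem~\ref{finite.thm}.
\end{proof}

\begin{corollary}
For an admissible domain $R$, the sum $\sum_N\FS_N(R)\rank N$ is either $0$ or
$1$. It is $1$ exactly when $R$ has Frobenius limits, and then
$\eHK(R)=\sum_N\FS_N(R)\mu(N)$.
\end{corollary}

\begin{proof}
Use Theorem~\ref{dichotomy.thm} and the continuity of $\rank$ and $\mu$.
\end{proof}

\begin{corollary}\label{Freg.cor}
Let $R$ be a strongly $F$-regular admissible domain, with $F$-signature
$s(R)=\FS_R(R)$. Put $X_0=R$, and let $X_{j+1}$ be obtained from ${}^1X_j$ by
deleting all the free summands. Then
\[
\FL(R)=s(R)\sum_{j\geq0}p^{-\delta j}[X_j],
\]
and $\FL(R)-s(R)\NF_e(R)\geq0$ for every $e$. The limit $\FL(R)$ lies in
$\Theta(R)$ if and only if $R$ has FFRT.
\end{corollary}

\begin{proof}
We have $s(R)>0$ by \cite{AL}, and the formula is (\ref{limit.eq}) for $N=R$. If
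${}^lR$ has $a_l$ free summands, then $[{}^{l+e}R]-a_l[{}^eR]\geq0$. Dividing by
$p^{\delta(l+e)}$ and letting $l\to\infty$ gives the inequality. So the modules
that occur in $\FL(R)$ are exactly those that occur in some ${}^eR$.
\end{proof}

\begin{corollary}\label{scheme.cor}
Let $k$ be an $F$-finite field, and let a finite $k$-group scheme $H$ act on a
positively graded polynomial ring $B$ over $k$, preserving degrees. Put $A=B^H$.
Then for every $A$-module $M$,
\[
\FL(M)=\frac{\rank_AM}{[Q(B):Q(A)]}[B]
\]
in $\Theta(A)$, with error $O(p^{-e})$.
\end{corollary}

\begin{proof}
The $k$-algebra $A$ is finitely generated and $B$ is finite over it, so
Theorem~\ref{finite.thm} applies.
\end{proof}

For a small action we have $[Q(B):Q(A)]=\dim_kk[H]$, and we recover the formula
of \cite{HK}. Here the action need not be small or linear, the field need not be
perfect, and the module need not be reflexive.

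\begin{corollary}
Let $k$ be algebraically closed, let $V$ be a finite-dimensional representation
of a linear algebraic group $H$ over $k$, and let $B$ be the symmetric algebra of
$V$. Suppose that $H$ is linearly reductive, or that $H$ is connected reductive
and $B$ has a good filtration. Then $B^H$ has Frobenius limits.
\end{corollary}

\begin{proof}
The ring $B^H$ is strongly $F$-regular. In the first case this holds because it
is a direct summand of $B$, and in the second it is the main theorem of
\cite{Hashimoto}.
\end{proof}

We do not know whether $B^H$ has Frobenius limits for every representation of
every reductive group.

\begin{corollary}
Let $B$ and $B'$ be regular admissible domains that are finite graded extensions
of an admissible domain $A$, of ranks $n$ and $n'$. Then
$B^{\oplus n'}\cong(B')^{\oplus n}$ as ungraded $A$-modules.
\end{corollary}

\begin{proof}
By Theorem~\ref{finite.thm}, both $[B]/n$ and $[B']/n'$ are equal to $\FL(A)$.
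\end{proof}

Finally, we remove the hypothesis that $R$ is a domain.

\begin{corollary}
Let $R$ be any admissible ring and $M$ a module. Let $\fp$ run through the primes
in the support of $M$ with $\dim R/\fp=d$. Then $\FL(M)$ exists if and only if
each $R/\fp$ has Frobenius limits, and then
$\FL(M)=\sum_\fp\ell(M_\fp)\FL(R/\fp)$.
\end{corollary}

\begin{proof}
Put $\alpha_\fp=\sum_N\FS_N(R/\fp)[N]$ and
$\alpha=\sum_\fp\ell(M_\fp)\alpha_\fp$. By Proposition~\ref{estimate.prop},
$\NF_e(M)$ tends to $\alpha$ coefficientwise, and $\mu(\NF_e(M))$ tends to
$\sum_\fp\ell(M_\fp)\eHK(R/\fp)$. A coefficientwise convergent sequence of
non-negative elements of an $\ell^1$-space converges in norm if and only if the
norms tend to the norm of the limit (Scheff\'e's lemma). By
Theorem~\ref{dichotomy.thm}, $\mu(\alpha_\fp)=\eHK(R/\fp)>0$ if $R/\fp$ has
Frobenius limits, and $\alpha_\fp=0$ otherwise. The assertion follows.
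\end{proof}

\section{Examples}\label{examples.sec}

\para\label{symbol.par}
Let $k$ be algebraically closed, and write $q=p^e$. Let $\mathcal L$ be a line
bundle on a smooth projective curve over $k$ with tangent bundle $\mathcal T$. An
endomorphism of the $e$th Frobenius direct image of $\mathcal L$ is a
differential operator on $\mathcal L$. If it is nonzero and has order exactly
$j$, its symbol is a nonzero global section of $\mathcal T^{\otimes j}$.

\begin{example}
Suppose that the curve has genus at least two and that $\mathcal L$ is ample. Let
$R=\bigoplus_{n\geq0}H^0(\mathcal L^n)$. By (\ref{symbol.par}), the direct images
of the $\mathcal L^i$ have only scalar endomorphisms; they are in fact known to
be stable \cite{Sun}. So the $q$ summands of ${}^eR$ given by the classes of $n$
modulo $q$ are indecomposable, of rank $q$. No indecomposable module occurs for
two values of $e$, and $R$ does not have Frobenius limits. As $R$ is finite over
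a polynomial subring, the converse of Theorem~\ref{finite.thm} is false.
\end{example}

\para\label{hypersurface.par}
Now fix an integer $m\geq1$. Put $\varepsilon=p^{-m-1}$, choose an integer
$n>4/\varepsilon$ and distinct $\lambda_1,\ldots,\lambda_n\in k$, and let
\[
R=k[x,y,u,v]/(uv-f),\qquad f=\prod_{i=1}^n(x-\lambda_iy).
\]
We give $x,y,u$ degree $1$ and $v$ degree $n-1$. Then $R$ is an admissible domain
with $\delta=3$. The Frobenius direct images of hypersurfaces of the form $uv=f$
were studied through matrix factorizations in \cite{AK}; we use differential
operators instead.

The ring $R[1/u]$ is regular. For $q>n$ the polynomial $u(uv-f)^{q-1}$ contains
the monomial $u^{q-1}v^{q-2}x^n$, so it does not lie in $(x^q,y^q,u^q,v^q)$. By
Glassbrenner's criterion \cite{Glassbrenner}, these two facts imply that $R$ is
strongly $F$-regular.

\begin{theorem}\label{slow.thm}
Let $R$ be as in {\rm(\ref{hypersurface.par})}.
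\begin{enumerate}
\item[\bf 1] $\norm{\NF_e(R)-\FL(R)}\geq\frac12s(R)\,2^{-e/m}$ for all $e\geq0$.
\item[\bf 2] The ring $D(R)$ is not simple.
\end{enumerate}
\end{theorem}

Since $m$ is arbitrary, no value of $\rho<1$ in Theorem~\ref{dichotomy.thm} works
for all strongly $F$-regular hypersurfaces of dimension three over $k$. For the
proof we find many indecomposable summands of large rank.

\para
Fix $e\geq1$. We call an integer $a$ with $0\leq a<q$ {\em good} if, for each
$1\leq s\leq e$, its distance from $p^s\ZZ$ is at least $\varepsilon p^s$.

\begin{lemma}\label{count.lem}
There are at least $2^{-\lceil e/m\rceil}q$ good integers.
\end{lemma}

\begin{proof}
Write $a=\sum_{l<e}a_lp^l$ in base $p$, and put $a_{-1}=0$. Require that
$a_l\neq a_{l-1}$ for each multiple $l$ of $m$ with $0\leq l<e$. There are
$(1-1/p)^{\lceil e/m\rceil}q$ such integers, and we claim that they are good. For
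$s\leq m$ this holds because $p\nmid a$. For $s>m$ the digits
$a_{s-m-1},\ldots,a_{s-1}$ are not all equal, so the residue of $a$ modulo $p^s$
lies between $p^{s-m-1}$ and $p^s-p^{s-m-1}$.
\end{proof}

Let $\partial^{[l]}$ be the operator $t^i\mapsto\binom ilt^{i-l}$ on $k[t]$. The
operators $\partial^{[l]}$ with $0\leq l<q$ form a $k[t]$-basis of
$\End_{k[t^q]}k[t]$. The next proof uses the logarithmic derivative as in the
Mason--Stothers theorem.

\begin{lemma}\label{order.lem}
Let $a$ be good. Let $\theta=\sum_{l=0}^jh_l\partial^{[l]}$, where $h_l\in k[t]$,
$h_j\neq0$ and $1\leq j<q$. If $\theta$ preserves the ideal $t^ak[t]$, then $h_j$
vanishes at $t=0$ to order at least $\varepsilon j/2$.
\end{lemma}

\begin{proof}
Let $r$ be the order of vanishing, and suppose that $r<\varepsilon j/2$. Put
$\nu=j-r>0$. The component of $\theta$ of degree $-\nu$ is
$\sum_{l=\nu}^jc_lt^{l-\nu}\partial^{[l]}$, with $c_l\in k$ and $c_j\neq0$. Put
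$w(z)=\sum_lc_lz^{j-l}$, so that $\deg w\leq r$ and $w(0)\neq0$.

The coefficient of $t^{i-\nu}$ in $\theta(t^i)$ is $\sum_lc_l\binom il$, which is
the coefficient of $z^j$ in $(1+z)^iw$. By hypothesis it vanishes for
$a\leq i<a+\nu$. The polynomials $(1+z)^i$ with $0\leq i<\nu$ span the same space
as $1,z,\ldots,z^{\nu-1}$. Hence the coefficients of $z^{r+1},\ldots,z^j$ in
$(1+z)^aw$ vanish. So there is a polynomial $w_1$ with $\deg w_1\leq r$ and
$w_1(0)\neq0$ such that
\[
\eta:=(1+z)^aw/w_1\equiv1\pmod{z^{j+1}}.
\]

Let $s$ be the least integer with $p^s\geq j+1-2r$. Then $1\leq s\leq e$ and
$p^s>j/2$. We claim that $\eta$ is a $p^s$th power in $k(z)$. If not, then
$\eta=\xi^{p^l}$ with $0\leq l<s$ and $d\xi\neq0$. Apart from $-1$ and $\infty$,
the function $\xi$ has at most $2r/p^l$ zeros and poles in total. So the nonzero
differential $d\xi/\xi$ on $\mathbb P^1$ has at most $2r/p^l+2$ poles, all simple.
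It therefore has at most $2r/p^l$ zeros, counted with multiplicity. On the other
hand, $\xi-1$ vanishes at $0$ to order at least $(j+1)/p^l$, so $d\xi/\xi$
vanishes there to order at least $(j+1)/p^l-1$. Thus $p^l\geq j+1-2r$, contrary to
the choice of $s$. This proves the claim.

The order of $\eta$ at $z=-1$ is therefore divisible by $p^s$, and it differs
from $a$ by at most $r$. As $a$ is good, $r\geq\varepsilon p^s>\varepsilon j/2$.
This is a contradiction.
\end{proof}

\para
Put $t=x/y$ and $g=\prod_i(t-\lambda_i)$. We regard $R$ as a subring of
$k[x,y,u^{\pm1}]$, with $v=y^ng/u$. It is $\ZZ^2$-graded by
\[
R_{\alpha,\beta}=\{h\,y^\alpha u^\beta\mid
h\in g^{\max(0,-\beta)}k[t],\ \deg h\leq\alpha\},
\]
and the grading of (\ref{hypersurface.par}) is by $\alpha+\beta$. Let $M_{i,a}$ be
the sum of the $R_{\alpha,\beta}$ with $\alpha\equiv i$ and $\beta\equiv-a$ modulo
$q$. Then
\begin{equation}\label{decomposition.eq}
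{}^eR=\bigoplus_{0\leq i,a<q}{}^eM_{i,a}.
\end{equation}
Each summand has rank $q$, because the span of $M_{i,a}$ over $k(t^q,y^q,u^q)$ has
the basis $t^ly^iu^{-a}$, $0\leq l<q$.

\begin{proposition}\label{indec.prop}
If $a$ is good, then ${}^eM_{i,a}$ is indecomposable for every $i$.
\end{proposition}

\begin{proof}
The endomorphisms of total degree zero form a finite-dimensional algebra, which
is graded by the first component of the bidegree. By Lemma~\ref{local.lem}, it
suffices to show that a nonzero endomorphism of bidegree zero is a scalar.

Invert the $q$th powers of the nonzero bihomogeneous elements of $R$. We see that
such an endomorphism has the form
$hy^\alpha u^\beta\mapsto\theta(h)y^\alpha u^\beta$ for a single $k(t^q)$-linear
map $\theta:k(t)\to k(t)$. Taking $\beta=q-a$ shows that $\theta$ preserves the
polynomials of degree at most $\alpha$, for every $\alpha\equiv i\pmod q$. Taking
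$\beta=-a$ shows that it preserves $g^ak[t]$. In particular we can write
$\theta=\sum_{l=0}^jh_l\partial^{[l]}$ with $h_l\in k[t]$, $h_j\neq0$ and $j<q$.

A rational function with a pole of order at most $i$ at $\infty$ has the form
$b_1/b_2^q$, where $b_1$ and $b_2$ are polynomials and
$\deg b_1\leq i+q\deg b_2$. So $\theta$ preserves these functions as well, and it
is a differential operator on $\mathcal O_{\mathbb P^1}(i\cdot\infty)$. Its symbol
$h_j\,(d/dt)^{\otimes j}$ is a global section of
$\mathcal T^{\otimes j}\cong\mathcal O(2j)$, so $\deg h_j\leq2j$.

For each root $\lambda$ of $g$, the operator $\theta$ preserves
\[
g^ak[t]+(t-\lambda)^qk[t]=(t-\lambda)^ak[t].
\]
The $\partial^{[l]}$ commute with translations. So if $j\geq1$, then
Lemma~\ref{order.lem} applies at each of the $n$ roots, and gives
$\deg h_j\geq n\varepsilon j/2>2j$. Hence $j=0$, and $\theta=h_0$ is a constant.
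\end{proof}

\begin{proof}[Proof of Theorem~\ref{slow.thm}]
{\bf 1}. By Lemma~\ref{count.lem} and Proposition~\ref{indec.prop}, the
indecomposable modules of rank $p^{e+1}$ contribute at least
$2^{-\lceil(e+1)/m\rceil}\geq\frac12\,2^{-e/m}$ to the rank of $\NF_{e+1}(R)$. By
Corollary~\ref{Freg.cor}, they contribute at least $s(R)$ times as much to the
rank of $\FL(R)$. None of them occurs in ${}^eR$, by (\ref{decomposition.eq}).
Since $\mu\geq\rank$, the inequality follows.

{\bf 2}. We show that the two-sided ideal generated by $y$ is proper. Otherwise
there is $e\geq1$ such that ${}^ey$ generates the unit ideal of $\End_R({}^eR)$.
Let $N$ be an indecomposable summand of ${}^eR$ of rank $q$. As
$\sigma_N({}^eR)\neq0$, we have $\sigma_N({}^ey)\neq0$. So $\sigma_N$ is nonzero on
one of the components
\[
{}^ey:{}^eM_{i,a}\longrightarrow{}^eM_{i+1,a}.
\]
Both modules then have a shift of $N$ as a summand. They have rank $q$ and are
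torsion-free, so they are shifts of $N$. The component is thus a homogeneous
element of $\End_RN$ outside $\fr$, and so it is bijective. But the element
$x^{i+1}u^{q-a}$ of $M_{i+1,a}$ is not in $yR$, because it is nonzero in the
domain $R/yR=k[x,u,v]/(uv-x^n)$. This is a contradiction.
\end{proof}

\begin{thebibliography}{SVdB}

\bibitem[AL]{AL}
I. M. Aberbach and G. J. Leuschke,
The $F$-signature and strong $F$-regularity,
{\em Math. Res. Lett.} {\bf 10} (2003), 51--56.

\bibitem[AK]{AK}
K. Alhazmy and M. Katzman,
FFRT properties of hypersurfaces and their $F$-signatures,
{\em J. Algebra Appl.} {\bf 18} (2019).

\bibitem[FS]{FlS}
P. Flajolet and R. Sedgewick,
{\em Analytic Combinatorics}, Cambridge University Press, 2009.

\bibitem[Gl]{Glassbrenner}
D. Glassbrenner,
Strong $F$-regularity in images of regular rings,
{\em Proc. Amer. Math. Soc.} {\bf 124} (1996), 345--353.

\bibitem[GG]{GG}
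R. Gordon and E. L. Green,
Graded Artin algebras,
{\em J. Algebra} {\bf 76} (1982), 111--137.

\bibitem[Ha]{Hashimoto}
M. Hashimoto,
Good filtrations of symmetric algebras and strong $F$-regularity of invariant
subrings,
{\em Math. Z.} {\bf 236} (2001), 605--623.

\bibitem[HK]{HK}
M. Hashimoto and F. Kobayashi,
Generalized $F$-signatures of the rings of invariants of finite group schemes,
arXiv:2304.12138.

\bibitem[HN]{HN}
M. Hashimoto and Y. Nakajima,
Generalized $F$-signature of invariant subrings,
arXiv:1311.5963.

\bibitem[HS]{HS}
M. Hashimoto and P. Symonds,
The asymptotic behavior of Frobenius direct images of rings of invariants,
{\em Adv. Math.} {\bf 305} (2017), 144--164; arXiv:1509.02592.

\bibitem[HL]{HL}
C. Huneke and G. J. Leuschke,
Two theorems about maximal Cohen--Macaulay modules,
{\em Math. Ann.} {\bf 324} (2002), 391--404.

\bibitem[Ke]{Kendall}
D. G. Kendall,
Unitary dilations of Markov transition operators, and the corresponding integral
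representations for transition-probability matrices,
in {\em Probability and Statistics: The Harald Cram\'er Volume},
Almqvist \& Wiksell, 1959, 139--161.

\bibitem[Ku]{Kunz}
E. Kunz,
On Noetherian rings of characteristic $p$,
{\em Amer. J. Math.} {\bf 98} (1976), 999--1013.

\bibitem[LW]{LW}
G. J. Leuschke and R. Wiegand,
{\em Cohen--Macaulay Representations},
Math. Surveys Monogr. {\bf 181}, Amer. Math. Soc., 2012.

\bibitem[Mo]{Monsky}
P. Monsky,
The Hilbert--Kunz function,
{\em Math. Ann.} {\bf 263} (1983), 43--49.

\bibitem[PT]{PT}
T. Polstra and K. Tucker,
$F$-signature and Hilbert--Kunz multiplicity: a combined approach and comparison,
{\em Algebra Number Theory} {\bf 12} (2018), 61--97.

\bibitem[ST]{ST}
I. Smirnov and K. Tucker,
The asymptotic surjective number and $F$-surjective signature,
arXiv:2610.22104.

\bibitem[SVdB]{SVdB}
K. E. Smith and M. Van den Bergh,
Simplicity of rings of differential operators in prime characteristic,
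{\em Proc. London Math. Soc.} (3) {\bf 75} (1997), 32--62.

\bibitem[Su]{Sun}
X. Sun,
Direct images of bundles under Frobenius morphism,
{\em Invent. Math.} {\bf 173} (2008), 427--447.

\bibitem[Tu]{Tucker}
K. Tucker,
$F$-signature exists,
{\em Invent. Math.} {\bf 190} (2012), 743--765.

\bibitem[Ya]{Yao}
Y. Yao,
Modules with finite $F$-representation type,
{\em J. London Math. Soc.} (2) {\bf 72} (2005), 53--72.

\end{thebibliography}

\end{document}
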